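\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\sC}{\mathcal C}\newcommand{\sD}{\mathcal D}\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}\newcommand{\sO}{\mathcal O}\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}\newcommand{\sV}{\mathcal V}\newcommand{\sW}{\mathcal W}
\newcommand{\CC}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\V}{\mathbb V}\newcommand{\W}{\mathbb W}
\newcommand{\DD}{\mathbb D}\newcommand{\Pl}{\mathbb P^1}\newcommand{\Qb}{\overline{\mathbb Q}}
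\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\End}{\mathrm{End}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\ch}{\mathrm{ch}}\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The periodic Higgs conjecture over generic curves]{Isomonodromy of periodic Higgs bundles and the rank two periodic Higgs conjecture over generic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stable periodic parabolic Higgs bundle of rank two over a generic pointed curve is motivic, for every genus and all parabolic weights. Over arbitrary complex curves we reduce the rank two periodic Higgs conjecture to number fields. We also prove the conjecture in rank less than $\sqrt{g+1}$ over generic curves of genus $g$, and we show that a hyperbolic curve with periodic uniformizing Higgs bundle is defined over a number field, which settles a conjecture of Krishnamoorthy-Sheng. These results follow from an isomonodromy theorem valid in every rank. Its proof has three ingredients: a logarithmic closedness theorem for Simpson's leaves, a height bound for connections with nilpotent $p$-curvature which is uniform in $p$, and Mochizuki's Kobayashi-Hitchin correspondence.
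\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Higgs-de Rham flow of Lan-Sheng-Zuo \cite{LSZ} has led to a conjectural arithmetic characterization of the Higgs bundles which come from algebraic geometry. It was proposed by Krishnamoorthy-Sheng \cite{KS2} and extended to parabolic bundles by Lin-Sheng-Wang \cite{LSW}. In this paper we prove it in rank two for generic curves, by showing that in any rank periodicity forces a Higgs bundle to vary isomonodromically with its curve.

Let $C$ be a smooth projective complex curve of genus $g$, and $D\subset C$ a reduced divisor of degree $n\geq0$. Parabolic weights are always rational.

\begin{definition}[{\cite[Definition 1.1]{LSW}}]\label{periodic}
A graded parabolic Higgs bundle $(E,\theta)$ over $(C,D)$ is \emph{periodic} if there are an integer $f\geq1$ and a spreading-out $(\sC,\sD,\sE,\theta)$ over an integral scheme $S$ of finite type over $\Z$ with the following property. At each geometric point $s$ of positive characteristic in a dense open subset of $S$, and for each lifting of $s$ to a $W_2(k(s))$-point of $S$, the bundle $(\sE_s,\theta)$ starts a Higgs-de Rham flow of period $f$.
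\end{definition}

A periodic Higgs bundle has parabolic degree zero. If it is stable, Simpson's correspondence \cite{Si1} attaches to it an irreducible representation $\rho$ of $\pi_1(C-D)$, quasi-unipotent around $D$, which we call its \emph{monodromy}. One calls $(E,\theta)$ \emph{motivic} if it is a direct factor of the parabolic Kodaira-Spencer system of a smooth projective family $h$ over a dense open subset of $C$. Equivalently, $\rho$ is \emph{of geometric origin}: over a dense open subset it is a direct summand of some $R^ih_*\CC$. Motivic Higgs bundles are periodic \cite{LS,KS1}, and the converse is the periodic Higgs conjecture.

\begin{conjecture}[{\cite[Conjecture 4.1]{KS2}, \cite[Conjecture 1.7]{LSW}}]\label{PHC}
Every stable periodic parabolic Higgs bundle is motivic.
\end{conjecture}

The conjecture holds in rank one \cite{KS2,LSW}, and for rigid local systems on the punctured line by Katz \cite{Ka}. The torsion theorem of \cite{LSW}, together with the constructions of Yang-Zuo \cite{YZ} and Lam-Litt \cite{LaL1}, gives it for one non-rigid family. This consists of the rank two bundles over $\Pl$ removing four points with equal weights at each point and a Higgs field with one zero. There the flow can be computed, for it is induced by multiplication by $p$ on an elliptic curve. No such description is available in general.

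A hyperbolic pair $(C,D)$ is \emph{generic} if its point in $\mathcal M_{g,n}$ lies on no proper closed subvariety defined over $\Qb$. For example, $(\Pl,0+1+\lambda+\infty)$ is generic exactly when $\lambda$ is transcendental. Our main result is the following.

\begin{theorem}\label{main}
Let $(E,\theta)$ be a stable periodic parabolic Higgs bundle of rank $r$ over $(C,D)$.
\begin{enumerate}
\item If $(C,D)$ is generic and $r=2$, then $(E,\theta)$ is motivic.
\item If $(C,D)$ is generic and $r<\sqrt{g+1}$, then $(E,\theta)$ has finite monodromy. In particular it is motivic.
\item Let $(C,D)$ be arbitrary and $r=2$. If Conjecture \ref{PHC} holds for rank two bundles and pointed curves defined over $\Qb$, then $(E,\theta)$ is motivic.
\end{enumerate}
\end{theorem}

The second result concerns the uniformizing Higgs bundle $\omega^{1/2}\oplus\omega^{-1/2}$ with its tautological Higgs field. Here $\omega^{1/2}$ is a parabolic square root of $\omega=\Omega^1_C(D)$.

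\begin{theorem}\label{unif}
If the uniformizing Higgs bundle of a hyperbolic pair $(C,D)$ is periodic, then $(C,D)$ is defined over $\Qb$.
\end{theorem}

\begin{remark}
Li-Sheng proved Theorem \ref{unif} for $\Pl$ removing four points \cite[Proposition 1.5]{LS}. Krishnamoorthy-Sheng proved that the uniformizing Higgs bundle of a generic projective curve does not have period one, and conjectured that it is not periodic at all \cite[\S1]{KS2}. Theorem \ref{unif} contains this conjecture. Our method gives nothing new when the curve and the Higgs bundle are defined over $\Qb$, and Conjecture \ref{PHC} remains open in that case.
\end{remark}

Both theorems rest on the following \emph{isomonodromy theorem}, which has no hypothesis on the rank or the curve. By a spreading-out over $\Qb$ we mean one over a smooth connected $\Qb$-variety $S$, the given object being the fiber at a point $s_0\in S(\CC)$ above the generic point.

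\begin{theorem}\label{iso}
Let $(E,\theta)$ be a stable periodic parabolic Higgs bundle over $(C,D)$. There are a spreading-out $(\sC,\sD,\sE,\theta)\to S$ over $\Qb$ and a local system $\V$ on $\sU(\CC)$, where $\sU=\sC-\sD$, such that for every $s\in S(\CC)$ the restriction of $\V$ to $\sU_s$ is the monodromy $\rho_s$ of $(\sE_s,\theta)$. The determinant of $\V$ has finite order.
\end{theorem}

The difficulty is that a periodic Higgs bundle comes with no connection in characteristic zero related to its flows. The intermediate terms of a flow depend on $p$ and on the lifting, and only the last term is known. We therefore follow the flow backwards. The connections with a given stable graded bundle form an affine variety, its \emph{leaf}. We bound the coordinates of those points of the leaf which have nilpotent $p$-curvature and residues of the right Jordan type, uniformly in $p$ (Proposition \ref{bound}). This bound is used twice. Over a constant field it shows that there are finitely many such points. Comparing different liftings, we deduce that the Higgs field extends to the total space $\sC$, so the whole flow can be run there modulo $p$. Over the function field of $S\otimes\F_p$ it shows that the resulting isomonodromic connections have bounded height. Hence one exists in characteristic zero.

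The bound comes from the closedness of leaves. For $D=\emptyset$ this was asked by Simpson \cite{Si2}, and proved by Dimakis-Schulz \cite{DS} in rank two and by Hu \cite{Hu} in general; Hu also reports an independent proof by Dimakis. We prove the logarithmic version that we need. Its plan and its final lattice argument are those of \cite{Hu}, with a Chern-Weil computation in place of Quillen's connection. The obstruction to extending a Higgs field is the nonabelian Kodaira-Spencer class of Chen \cite{Ch} and Fu-Sheng \cite{FS}. Lam-Litt relate it to $p$-curvature and use the flow to study isomonodromy \cite{LaL2,LaL3}, and Pan-Yu \cite{PY} study independence of the lifting in the $p$-adic Simpson correspondence. In rank two we use the Corlette-Simpson dichotomy, as is done for finite braid orbits in \cite{LLL}.

Two of the applications can be proved at once.

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)} and Theorem \ref{unif}]
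Take $S$ as in Theorem \ref{iso}. If $(C,D)$ is generic, then $S\to\mathcal M_{g,n}$ is dominant, so the image of $\pi_1(S(\CC))$ has finite index in the mapping class group. Thus the conjugacy class of $\rho$ has finite orbit. By Landesman-Litt \cite[Theorem 1.2.1]{LL}, such a representation has finite image if $r<\sqrt{g+1}$.

Now let $(E,\theta)$ be uniformizing. After shrinking $S$, so is every $\sE_s$, and the projectivization of $\rho_s$ is the Fuchsian representation of $\sU_s$. Take $s\in S(\Qb)$. The Fuchsian groups of $\sU_s$ and $C-D$ are conjugate in $\mathrm{PGL}_2(\CC)$, and hence in $\mathrm{PGL}_2(\mathbb R)$, since both have the real circle as limit set. So $C-D$ is isomorphic to $\sU_s$ or to its complex conjugate.
\end{proof}

In \S2 we reduce to the logarithmic case and describe how a flow depends on the lifting. The closedness theorem is proved in \S3, and the uniform bound in \S4. In \S5 we construct an isomonodromic connection in characteristic zero, from which Theorem \ref{iso} is deduced in \S6. In \S7 we prove the rank two statements of Theorem \ref{main}, and return to $\Pl$ removing four points.

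\section{Periodic flows and change of lifting}

We first dispose of the parabolic structure.

\begin{lemma}\label{cover}
Let $(E,\theta)$ be stable and periodic over $(C,D)$. There are a cyclic cover $\pi:C'\to C$ and a reduced divisor $D'\supset\pi^{-1}(D)$ such that $\pi_1(C'-D')\to\pi_1(C-D)$ is surjective, and the parabolic pullback of $(E,\theta)$ is stable and periodic over $(C',D')$ with trivial parabolic structure.
\end{lemma}

\begin{proof}
Let $N$ be a common denominator of the weights. Choose a nonempty reduced divisor $D_1$ disjoint from $D$ such that $N$ divides $\deg(D+D_1)$. Let $\pi$ be cyclic of degree $N$ and totally ramified over $D+D_1$, and let $D'$ be the reduced preimage of $D+D_1$. A loop around a point of $D_1$ generates the Galois group and is trivial in $\pi_1(C-D)$. This gives the surjectivity. The pullback therefore has irreducible monodromy, so it is stable. Enlarging the divisor or the base of the spreading-out preserves periodicity. Finally, parabolic pullback commutes with the inverse Cartier transform and with grading; see \cite[Lemma 2.5]{LSW} and its proof.
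\end{proof}

From now until the end of \S6, parabolic structures are trivial unless stated otherwise. Higgs fields and connections have logarithmic poles along $D$, and all bundles on curves have degree zero. For $E=\bigoplus E^i$, let $\End^j$ be the sheaf of endomorphisms of degree $j$, so that $\theta$ is a section of $\End^{-1}\otimes\omega$. We often use that, when $E$ is stable,
\begin{equation}\label{simple}
\text{every endomorphism of $E$ commuting with $\theta$ is a scalar.}
\end{equation}
In particular the grading is unique up to a shift, which we ignore. Filtrations on connections are decreasing, Griffiths transverse, and by subbundles. A semistable connection has a filtration with semistable graded bundle; if one such graded bundle is stable, the filtration is unique up to a shift \cite[Proposition 2.2]{LSW}.

Let $k$ be algebraically closed of characteristic $p>r$, and let $\tilde C$ be a $W_2(k)$-lifting of a pair $(C,D)$ over $k$. We use the description of the inverse Cartier transform in \cite{LSZ0,LSYZ}. Cover $C$ by affine open sets $U_1,U_2$, and choose logarithmic liftings $\Phi_\alpha$ of the Frobenius $\Fr$ on them. Then $C^{-1}_{\tilde C}(E)$ is obtained by gluing the connections
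\begin{equation}\label{cartier}
\Big(\Fr^*E|_{U_\alpha},\ \nabla^{\rm can}+\tfrac{d\Phi_\alpha}{p}(\Fr^*\theta)\Big)\quad\text{by}\quad\exp\big((\Fr^*\theta)(h)\big),
\end{equation}
where $h=(\Phi_2^*-\Phi_1^*)/p$ is a section of $\Fr^*T_C(-D)$ over $U_{12}=U_1\cap U_2$. This functor is fully faithful on nilpotent Higgs bundles of rank $r$, and its values have nilpotent $p$-curvature \cite{OV,Sch}. A flow of period $f$ consists of filtered connections $V_i=C^{-1}_{\tilde C}(E_i)$ with $E_{i+1}=\Gr\,V_i$ and $E_f\cong E_0$.

\begin{lemma}\label{terms}
In a periodic flow with $E_0$ stable, every $E_i$ is stable. At each point of $D$, the residues of all the $E_i$ and $V_i$ are nilpotent of the same Jordan type.
\end{lemma}

\begin{proof}
A nonzero proper Higgs subbundle of $E_i$ of nonnegative degree gives such a subconnection of $V_i$, and then such a Higgs subbundle of $E_{i+1}$. Continuing to $E_f$ contradicts stability. By \eqref{cartier}, the residue of $V_i$ is the Frobenius pullback of that of $E_i$. Passing from $V_i$ to $E_{i+1}$ can only lower the ranks of the powers of the residue. By periodicity they never drop.
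\end{proof}

For $\kappa\in\Gamma(U_{12},T_C(-D))$, let $E^\kappa$ be the Higgs bundle obtained by gluing $(E,\theta)|_{U_1}$ and $(E,\theta)|_{U_2}$ by $\exp\theta(\kappa)$. It need not admit a grading. Let $\tilde C+\kappa$ be the lifting obtained by regluing $\tilde C$ by $1\pm p\kappa$, with the sign chosen so that (i) below holds.

\begin{lemma}\label{twist}
Let $E$ be a stable graded Higgs bundle.
\begin{enumerate}
\item One has $C^{-1}_{\tilde C+\kappa}(E)\cong C^{-1}_{\tilde C}(E^\kappa)$.
\item If $E^\kappa$ admits a grading, then $E^\kappa\cong E$, and there are $a_\alpha\in\Gamma(U_\alpha,\End^{-1})$ with
\begin{equation}\label{cob}
[\theta,a_\alpha]=0,\qquad a_1-a_2=\theta(\kappa).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Use the same $\Phi_\alpha$ for both liftings. Since derivations kill $p$-th powers, regluing changes $h$ by $\Fr^*\kappa$. So (i) follows from \eqref{cartier}.

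Multiplication by $c^i$ on $E^i$ gives $(E^\kappa,c\theta)\cong(E^{\kappa/c},\theta)$ for $c\in k^*$. If $E^\kappa$ admits a grading, it follows that $E^{c\kappa}\cong E^\kappa$ for all $c\neq0$. By semicontinuity at $c=0$ there is a nonzero Higgs morphism $E\to E^\kappa$. It consists of endomorphisms $u_\alpha$ over $U_\alpha$ which commute with $\theta$ and satisfy $u_1=\exp(\theta(\kappa))u_2$. Their components of highest degree glue to a nonzero Higgs endomorphism of $E$. By \eqref{simple}, we may assume that this is the identity. Then the $u_\alpha$ are invertible, and their components of degree $-1$ satisfy \eqref{cob}.
\end{proof}

\begin{remark}
We shall apply Definition \ref{periodic} at geometric generic points of $S\otimes\F_p$. For stable $E$, periodicity there already follows from periodicity at closed points. Indeed, for a given lifting there is a flow $E_0,\dots,E_f$ with semistable terms. It is defined over the perfection of a finitely generated $\F_p$-algebra. At a general closed point it specializes to the periodic flow, by uniqueness of the filtrations. Semicontinuity gives a nonzero map $E_f\to E_0$, which is an isomorphism by stability.
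\end{remark}

\section{Leaf of a stable Higgs bundle}

Let $A$ be a noetherian domain, and $(\sC,\sD,\sE,\theta)$ a family of geometrically stable graded Higgs bundles on pointed curves over $S=\Spec A$. For an $A$-algebra $R$, let $L(R)$ be the set of isomorphism classes of filtered relative connections $V$ on $\sC_R$ together with an isomorphism of graded Higgs bundles $\Gr\,V\cong\sE_R$. We call $L$ the \emph{leaf} of $\sE$.

\begin{lemma}\label{leaf}
After inverting a nonzero element of $A$, the functor $L$ is represented by a closed subscheme of an affine space $\Spec A[y_1,\dots,y_l]$.
\end{lemma}

\begin{proof}
We may assume that $\sC$ is covered by affine open sets $U_1,U_2$. Choose connections $\nabla_\alpha$ on $\sE|_{U_\alpha}$ preserving the grading. A filtration splits over $U_\alpha$. So a point of $L(R)$ is given by connections $\theta+\nabla_\alpha+b_\alpha$, with $b_\alpha$ in $\End^{\geq0}\otimes\omega$, glued by $1+u$, with $u$ in $\End^{\geq1}$. Changes of splitting act through $1+\End^{\geq1}$ on each $U_\alpha$.

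For $j\geq1$ let $K_j^0\xrightarrow{d}K_j^1\xrightarrow{d}K_j^2$ be the total \v{C}ech complex of $[\theta,\cdot]:\End^j\to\End^{j-1}\otimes\omega$. Write $(u,b_1,b_2)=\sum x_j$ with $x_j\in K^1_j\otimes R$. The gluing condition says that $dx_j$ equals a polynomial expression in $x_1,\dots,x_{j-1}$. A change of splitting whose lowest term is $\gamma\in K_j^0\otimes R$ fixes $x_1,\dots,x_{j-1}$ and adds $d\gamma$ to $x_j$.

By generic freeness we may assume that the terms and the cohomology modules of these complexes are free over $A$. By \eqref{simple}, $H^0(K_j)=0$. Hence $K_j^1=dK_j^0\oplus H_j\oplus B_j$, where $H_j\cong H^1(K_j)$ has finite rank and $d$ maps $B_j$ isomorphically onto a direct summand of $K_j^2$. By induction on $j$, each point has a unique representative with all $x_j\in(H_j\oplus B_j)\otimes R$. Its $B_j$-component is a polynomial in the $H_i$-components with $i<j$. The remaining conditions are polynomial equations on $\bigoplus H_j$.
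\end{proof}

Let $L^\circ\subset L$ be the set of points at which $\Res_x\nabla$ is conjugate to $\Res_x\theta$ for every $x\in D$. On $L$ one has $\operatorname{rank}(\Res_x\nabla)^i\geq\operatorname{rank}(\Res_x\theta)^i$. Thus $L^\circ$ is constructible, and closed in each fiber over $S$.

\begin{theorem}\label{closed}
Let $E$ be a stable graded Higgs bundle over a complex pair $(C,D)$. Let $T$ be a smooth complex algebraic curve, $0\in T$, and $V\in L^\circ(T-0)$. Suppose that $V$ extends to a vector bundle $\sV$ with relative logarithmic connection on $C\times T$. Then $V$ extends to a point of $L(T)$.
\end{theorem}

\begin{proof}
Let $t$ be a coordinate at $0$, let $C_0=C\times0$, and let $\pr$ denote the projection to $C$. Saturate the filtration in $\sV$. Replacing $\sV$ by some $t^m\sV$, we arrange that at the generic point of $C_0$ the lattice $\Gr\,\sV$ is contained in $\pr^*E$ but not in $t\,\pr^*E$. Now replace $T$ by a small disc, rescaled to be $\{|t|<3\}\subset\Pl$. Put $T^*=T-0$ and $X=C\times\Pl$.

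\emph{Step 1: a smooth bundle on $X$.} For $x\in D$, let $N_x$ be the residue on $\sV|_{x\times T}$. The sheaves $P_x^i=\ker N_x^i$ form a flag of subbundles over $T$, and $N_xP_x^i\subset P_x^{i-1}$. For $t\neq0$ we have $\Gr\,P_x^i\subset\ker(\Res_x\theta)^i$, with equality because $V$ lies in $L^\circ$. As $T^*$ is Stein, the filtration on $V|_{x\times T^*}$ has a holomorphic splitting carrying $\ker(\Res_x\theta)^i$ onto $P_x^i$ for all $i$. Extend these splittings holomorphically near $D$, and combine them with other local splittings by a partition of unity on $C$. We obtain a smooth splitting
\[
\sigma:\pr^*E\xrightarrow{\ \sim\ }V\quad\text{over }C\times T^*,
\]
holomorphic in $t$, in which the flags $P_x^\bullet$ are constant. Gluing $\sV$ to $\pr^*E|_{C\times(\Pl-0)}$ by $\sigma$ gives a smooth bundle $\sW$ on $X$, with flags along $D\times\Pl$.

\emph{Step 2: $\ch_2(\sW)=0$.} Fix a smooth connection $\nabla^E$ on $E$ which preserves the grading and has $(0,1)$-part $\bar\partial_E$. Through $\sigma$, the flat connection of $V_t$ becomes $\theta+\nabla^E+a(t)$. Here $a^{1,0}$ has values in $\End^{\geq0}$ and logarithmic poles along $D$, while $a^{0,1}$ is smooth with values in $\End^{\geq1}$. Let $\chi(t)$ be a smooth function equal to $1$ for $|t|\leq1$ and to $0$ for $|t|\geq2$.

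Define a connection $\DD$ on $\sW$, singular along $D\times\Pl$, as follows. Along $C$ it is the flat connection of $\sV$ for $|t|\leq1$, and $\theta+\nabla^E+\chi a$ for $t\neq0$. Its $(0,1)$-part along $\Pl$ is given by the holomorphic structures, which agree because $\sigma$ is holomorphic in $t$. Its $(1,0)$-part along $\Pl$ is chosen to preserve the flags on $D\times\Pl$, and to be the trivial one on $\pr^*E$ for $|t|\geq\frac12$.

Let $R$ be the curvature and $z$ a local coordinate on $C-D$. The form $\tr R^2$ is a combination of the traces of
\[
R_{z\bar z}R_{t\bar t},\qquad R_{zt}R_{\bar z\bar t},\qquad R_{z\bar t}R_{\bar zt}.
\]
For $|t|<1$, the components $R_{z\bar z}$, $R_{\bar z\bar t}$ and $R_{z\bar t}$ vanish, since $\sV$ and its relative connection are holomorphic. For $|t|>\frac12$ we have $R_{t\bar t}=0$, while $R_{zt},R_{z\bar t}$ lie in $\End^{\geq0}$ and $R_{\bar zt},R_{\bar z\bar t}$ lie in $\End^{\geq1}$. Hence $\tr R^2=0$ off $D\times\Pl$.

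Let $\DD'$ be a smooth connection which differs from $\DD$ only in the $(1,0)$-direction of $C$. Let $R'$ be its curvature, and $\eta=\DD-\DD'$. Since $\eta$ and $\DD'\eta$ are both divisible by $dz$, we have $\tr R^2-\tr R'^2=2\,d\tr(\eta\wedge R')$. Stokes' theorem outside a shrinking tube around $D\times\Pl$ gives
\[
\int_X\tr R'^2=\pm4\pi\sqrt{-1}\sum_{x\in D}\int_{x\times\Pl}\tr\big((\Res_x\DD)\,R'\big).
\]
The residue of $\DD$ is $N_x$ for $|t|\leq1$, and $\chi N_x+(1-\chi)\Res_x\theta$ for $t\neq0$. It maps each step of the flag into the preceding one, and $R'|_{x\times\Pl}$ preserves the flag. So the integrand on the right vanishes, and $\ch_2(\sW)=0$.

\emph{Step 3: comparison of lattices.} Let $b:\tilde X\to X$ be a sequence of blow-ups of points over $t=0$ after which the filtration extends to a filtration of $b^*\sV$ by subbundles. Glue its graded bundle to $\pr^*E$, to obtain a holomorphic bundle $\tilde\sG$ on $\tilde X$. It is smoothly isomorphic to $b^*\sW$. Let $\sG=(b_*\tilde\sG)^{\vee\vee}$. Then $c_1(\tilde\sG)=b^*c_1(\sG)$ and $\ch_2(\tilde\sG)=0$, so Riemann-Roch gives
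\begin{equation}\label{lower}
\ch_2(\sG)=\operatorname{length}(\sG/b_*\tilde\sG)+\operatorname{length}R^1b_*\tilde\sG\geq0.
\end{equation}

By our normalization, $\sG$ is a $\theta$-invariant subsheaf of $\pr^*E$ whose image in $\pr^*E|_{C_0}=E$ is nonzero. Put $Q=\pr^*E/\sG$ and $Q_i=t^iQ/t^{i+1}Q$. Each $Q_i$ is a quotient of $E$ by a nonzero Higgs subsheaf. By stability, $\deg Q_i>0$ unless $Q_i=0$. As $C_0$ has trivial normal bundle,
\[
\ch_2(\sG)=-\ch_2(Q)=-\sum_i\deg Q_i.
\]
Together with \eqref{lower}, this gives $b_*\tilde\sG=\sG=\pr^*E$ and $R^1b_*\tilde\sG=0$. Pushing the filtration forward by $b$ therefore gives a filtration of $\sV$ with graded bundle $\pr^*E$. This is the required extension.
\end{proof}

\section{Nilpotent connections in a leaf}

We keep the notation of \S3, and assume that $A=\Z[a_1,\dots,a_m]\subset\CC$ is finitely generated, with fraction field $K$. After shrinking $S$, there are a finite morphism $x:\sC\to\Pl_A$ and a monic $q\in A[x]$ with the following properties. The preimage $U$ of $\Spec A[x,1/q]$ is \'etale over it and contained in $U_1-\sD$, and $\Gamma(U,\sE)$ is free over $A[x,1/q]$, with a basis $(e_\mu)$.

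Let $F$ be a field over $A$ and $V\in L(F)$. The normal form of Lemma \ref{leaf} identifies the generic fiber $M(V)$ of $V$ with $\bigoplus F(x)e_\mu$. The matrix of $\partial=\nabla_{d/dx}$ is obtained by evaluating a fixed matrix over $A[y_1,\dots,y_l][x,1/q]$ at the coordinates of $V$. A nonarchimedean absolute value on $F$ is extended to $F(x)$ as the Gauss norm. The next lemma is an analogue of the Dwork-Frobenius estimate (see \cite{DGS}).

\begin{lemma}\label{gauss}
Suppose that $F$ has characteristic $p$ and that $V$ has nilpotent $p$-curvature. For $e\in M(V)$, the monic operator $P\in F(x)[\partial]$ of least order killing $e$ has coefficients of norm at most $1$.
\end{lemma}

\begin{proof}
Define the norm of an operator as the maximum of the norms of its coefficients. This norm is multiplicative. Indeed, an operator can be scaled to norm one by an element of $F$, and the operators of norm at most one form a ring whose reduction is a ring of differential operators over a field, hence a domain. Since $(d/dx)^p=0$, the operator $\partial^p$ on $M(V)$ is the $p$-curvature. So $\partial^{pr}=P'P$ with $P'$ monic. Both factors have norm at least one, and their product has norm one.
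\end{proof}

\begin{proposition}\label{bound}
There are a nonzero $c\in A$ and an integer $N$ with the following property. Let $F$ be a field of positive characteristic over $A[1/c]$ with a nonarchimedean absolute value, and let $V\in L^\circ(F)$ have nilpotent $p$-curvature. Then
\[
|y_i(V)|\leq\max\big(1,|a_1|,\dots,|a_m|,|1/c|\big)^N\qquad(1\leq i\leq l).
\]
\end{proposition}

\begin{proof}
Enumerate $K$ as $b_1,b_2,\dots$. For each $\nu$, choose $c_\nu$ and $N_\nu$ such that $b_1,\dots,b_\nu$ are polynomials over $\Z$ of degree at most $N_\nu$ in $a_1,\dots,a_m,1/c_\nu$. Suppose that the proposition fails, and choose a counterexample $(F_\nu,V_\nu)$ for each $(c_\nu,N_\nu)$. Passing to a subsequence, we find one coordinate $y$ such that $|y(V_\nu)|>|b_j|$ for all $j\leq\nu$.

Let $F$ be a nonprincipal ultraproduct of the valued fields $F_\nu$. It contains $K$, and the $V_\nu$ define a point $V\in L^\circ(F)$. The set
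\[
O=\{z\in F:\ |z|\leq|b|\text{ for some }b\in K\}
\]
is a valuation ring containing $K$, and $y(V)\notin O$. Let $O(x)\subset F(x)$ be the associated Gauss valuation ring. Its elements are the quotients of two polynomials over $O$ whose denominator has a coefficient equal to $1$.

By Cramer's rule, the coefficients of the minimal operator of $e_\mu$ in $M(V_\nu)$ are rational functions of degree bounded independently of $\nu$. By Lemma \ref{gauss}, they define a monic operator over $O(x)$ which kills $e_\mu$ in $M(V)$. Hence $\sum_{i,\mu}O(x)\,\partial^ie_\mu$ is finitely generated, and so free, over $O(x)$. Thus $M(V)$ has a basis in which the matrix of $\partial$ has entries in $O(x)$.

Choose a finitely generated $K$-subalgebra $R\subset O$ containing $1/y(V)$ and the coefficients of the numerators and denominators of these entries. Enlarging $R$, we find a nonzero $h\in R$ such that $V$ comes from $L^\circ(R[1/h])$, and such that the basis is defined and remains a basis at every point of $\Spec R[1/h]$. The element $1/y(V)$ is not a unit in $O$, so it vanishes at a closed point of $\Spec R$. Take an integral curve through this point on which $h$ is not identically zero. Normalize it, extend scalars to $\CC$, and shrink. We obtain a smooth pointed complex curve $(T,0)$ and a point of $L^\circ(T-0)$ whose coordinate $y$ has a pole at $0$.

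The matrix of $\partial$ in our basis is regular at the generic point of $\Pl\times0$. So the basis spans, over the local ring of $C\times T$ at the generic point of $C\times0$, a lattice stable under the connection. This lattice determines a reflexive, hence locally free, extension of the bundle to $C\times T$. The relative logarithmic connection extends to it, because it does so in codimension one. By Theorem \ref{closed}, $y$ has no pole at $0$, a contradiction.
\end{proof}

The first consequence is a counterpart, for arbitrary leaves and large $p$, of S.~Mochizuki's finiteness theorem for nilpotent indigenous bundles \cite{MoS}.

\begin{corollary}\label{finite}
There is a constant $p_0=p_0(g,n,r)$ with the following property. Let $E$ be a stable graded Higgs bundle of rank $r$ on an $n$-pointed curve of genus $g$, over an algebraically closed field $k$ of characteristic $p>p_0$. Then only finitely many points of $L^\circ(k)$ have nilpotent $p$-curvature.
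\end{corollary}

\begin{proof}
The slopes of subbundles of $E$ are at most $(r-1)\max(0,2g-2+n)$, and the grading can be placed in degrees $0,\dots,r-1$. So these Higgs bundles, in all characteristics, are the geometric fibers of a family over a scheme of finite type over $\Z$. By noetherian induction, stratify this scheme into finitely many integral affine pieces, each of which either has positive characteristic or satisfies Proposition \ref{bound} with $c=1$. Let $p_0$ exceed the characteristics of the pieces of the first kind.

The points in question form a closed subset of the affine variety $L_k$. If it is infinite, it contains a curve, and some $y_i$ has a pole at a place of the function field of that curve. The corresponding absolute value is trivial on $k$, which contradicts Proposition \ref{bound}.
\end{proof}

\section{Flow operator over the total space}

Let $(E,\theta)$ be stable and periodic. Shrinking the base of a spreading-out, we assume that $S=\Spec A$ is smooth over $\Z$, that the flow is periodic at all its geometric points of positive characteristic, and that Proposition \ref{bound} holds with $c=1$. We also assume that $T_{S/\Z}$ has a basis $\xi_1,\dots,\xi_d$.

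Let $k_0$ be a field, and $F$ the function field of a component of $S\otimes k_0$. Let $\sT$ be the sheaf of $k_0$-derivations of $\sO_{\sC_F}$ which preserve the ideal of $\sD_F$. There is an exact sequence
\[
0\to T_{\sC_F/F}(-\sD_F)\to\sT\to\textstyle\bigoplus_\nu\sO_{\sC_F}\,\xi_\nu\to0.
\]
Sections of the first term are called vertical. We call a relative connection $V$ on $\sC_F$ \emph{horizontal} if it extends to a connection along $\sT$ such that
\begin{equation}\label{hor}
[\nabla_\xi,\nabla_v]=\nabla_{[\xi,v]}\quad\text{for all $\xi$ and all vertical $v$.}
\end{equation}
Over $\CC$ these are the isomonodromy equations.

In the next two propositions, $k_0=\F_p$ with $p>\max(p_0,r)$, and $k$ is an algebraic closure of $F$. Let $s\in S(k)$ be the resulting geometric point.

\begin{proposition}\label{extend}
The Higgs field of $\sE_F$ extends to an $\sO$-linear map $\sT\to\End^{-1}$ whose values commute.
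\end{proposition}

\begin{proof}
Fix $\xi\in\{\xi_1,\dots,\xi_d\}$ and lifts $\xi^{(\alpha)}\in\Gamma(U_\alpha,\sT)$. Then $\kappa=\xi^{(1)}-\xi^{(2)}$ represents the Kodaira-Spencer class of $\xi$. The $W_2(k)$-liftings of $s$ form a torsor under $T_{S/\Z}\otimes k$. So if one of them gives the lifting $\tilde C$ of the curve, then each $\tilde C+t\kappa$ with $t\in k$ also comes from one. Let $E_i(t)$ and $V_i(t)$ be the terms of the periodic flow for $\tilde C+t\kappa$.

We show by descending induction on $i$ that the isomorphism class of $E_i(t)$ is constant on an infinite set of values of $t$. This holds for $i=f$. Suppose that it holds for $i+1$. By Lemma \ref{terms} and Corollary \ref{finite}, applied to the leaf of $E_{i+1}(t)$, the connection $V_i(t)$ is constant on an infinite subset. For distinct $t,t'$ in this subset, Lemma \ref{twist} (i) and full faithfulness give
\[
E_i(t)\cong E_i(t')^{(t'-t)\kappa}.
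\]
The left side is graded. By Lemma \ref{twist} (ii), $E_i(t)\cong E_i(t')$, and \eqref{cob} is solvable for this bundle. This completes the induction.

At $i=0$ we find that \eqref{cob} is solvable for $\sE_k$. Being linear, it is solvable over $F$. Sending $\xi^{(\alpha)}$ to $a_\alpha$ for each $\xi$ defines the extension. Its values commute with $\theta$. Hence the commutators of the $a_\alpha$ belonging to $\xi_\mu$ and $\xi_\nu$ glue to a Higgs endomorphism of degree $-2$, which vanishes by \eqref{simple}.
\end{proof}

\begin{lemma}\label{trans}
Let $F$ be as above, in any characteristic. Let $V$ be a relative connection on $\sC_F$ which has, over $\overline F$, a filtration with stable graded bundle. Then the filtration is defined over $F$. Any extension of $\nabla$ satisfying \eqref{hor} is Griffiths transverse in all directions.
\end{lemma}

\begin{proof}
The filtrations of the given numerical type with stable graded bundle form a scheme of finite type over $F$. It has one geometric point. A tangent vector there is a section of $\End V/\Fil^0$ whose covariant derivative vanishes in $(\End V/\Fil^{-1})\otimes\omega$. The leading term of a nonzero such section would be a Higgs endomorphism of negative degree. So by \eqref{simple} the scheme is \'etale, and therefore equal to $\Spec F$.

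Let $m$ be the least integer such that $\nabla_\xi\Fil^i\subset\Fil^{i-m}$ for all $i$ and all local sections $\xi$ of $\sT$, and suppose $m\geq2$. The induced map $\sT\to\End^{-m}$ is linear and kills vertical fields. Its value on each $\xi_\nu$ is thus a global endomorphism of $\Gr\,V$, which commutes with the Higgs field by \eqref{hor}. It vanishes by \eqref{simple}, contrary to the choice of $m$.
\end{proof}

\begin{proposition}\label{modp}
There is a horizontal point of $L^\circ(F)$ with nilpotent $p$-curvature.
\end{proposition}

\begin{proof}
By Proposition \ref{extend}, over a nonempty affine open subset $S'$ of our component of $S\otimes\F_p$, the bundle $\sE$ is a nilpotent logarithmic Higgs bundle on the total space $\sC_{S'}$. This space has a given lifting to $\Z/p^2$. Choose a Frobenius lifting $\varphi(a)=a^p+p\delta(a)$ on the base, and logarithmic Frobenius liftings on $U_1,U_2$ compatible with $\varphi$. Formula \eqref{cartier} is valid in any dimension \cite{LSZ0,LSYZ}, and defines an integrable logarithmic connection on $\sC_{S'}$.

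The map $a\mapsto(a,\delta(a))$ is a $W_2(k)$-lifting $\tilde s$ of $s$ which commutes with Frobenius. So the relative connection induced on the fiber at $s$ is, by the same formula, the term $V_0$ of the periodic flow for $\tilde s$. By Lemmas \ref{terms} and \ref{trans}, its filtration is defined over $F$ and transverse in all directions. After shrinking $S'$, the term $E_1$ is therefore again a nilpotent logarithmic Higgs bundle on $\sC_{S'}$. Repeating the construction with the same $\varphi$, we see that $V_{f-1}$ is defined over $F$ and horizontal. Its graded bundle is isomorphic to $\sE$ over $k$, and hence over $F$. It lies in $L^\circ$ by Lemma \ref{terms}, and has nilpotent $p$-curvature by construction.
\end{proof}

A differential equation with algebraic solutions modulo almost all primes is not known, in general, to have one in characteristic zero. Here the solutions have bounded height.

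\begin{proposition}\label{charzero}
There is a horizontal point of $L^\circ$ over a finite extension of $K$.
\end{proposition}

\begin{proof}
We first note that horizontality is a constructible condition on the values $y_i(V)$ and $\xi_\nu y_i(V)$. Fix lifts of $\xi_\nu$ to $U_1,U_2$, and derivations of $\sE|_{U_\alpha}$ along them. Any extension of $\nabla$ differs from these by a pair $u$ of local endomorphisms. The gluing condition and \eqref{hor} then take the form $du=w_\nu$ in the \v{C}ech-de Rham complex of $\End V$, where $w_\nu$ is polynomial in the $y_i$ and $\xi_\nu y_i$. Over any integral parameter scheme this complex splits generically, as in Lemma \ref{leaf}. So solvability is constructible.

By Noether normalization, after inverting an integer $M$, the ring $A$ is finite over a polynomial ring $A_0=\Z[1/M][t_1,\dots,t_d]$. Choose a basis $(\beta_j)$ of $K$ over $\Q(t)$ contained in $A$, and let $(\beta_j^\vee)$ be its dual basis for the trace form. For large $p$, the \'etale $\F_p(t)$-algebra $Q_p=A\otimes_{A_0}\F_p(t)$ is the product of the function fields of the components of $S\otimes\F_p$, and these bases reduce to dual bases of it. Proposition \ref{modp} gives a horizontal point $V^{(p)}\in L^\circ(Q_p)$ with nilpotent $p$-curvature. Write
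\[
y_i(V^{(p)})=\sum_jP_{ij}\,\beta_j^\vee,\qquad P_{ij}=\operatorname{Tr}\big(y_i(V^{(p)})\beta_j\big)\in\F_p(t).
\]
The generators of $A$ and the $\beta_j$ satisfy fixed integral equations over $A_0$. By Proposition \ref{bound}, there is thus an integer $N'$, independent of $p$, such that
\[
|P_{ij}|\leq\max(1,|t_1|,\dots,|t_d|)^{N'}
\]
for every nonarchimedean absolute value on $\F_p(t)$. Using the prime divisors of $\mathbb P^d$, we conclude that $P_{ij}$ is a polynomial of degree at most $N'$.

Consider the affine space over $\Z[1/M]$ of tuples $(P_{ij})$ of polynomials of degree at most $N'$. The tuples for which $y_i=\sum_jP_{ij}\beta_j^\vee$ defines a horizontal point of $L^\circ$, at every generic point of the corresponding fiber of $S$, form a constructible set. This follows from the first paragraph and \cite[9.5.3]{EGA}. The set has points in infinitely many characteristics. Hence it has a point over a number field.
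\end{proof}

\section{Proof of the isomonodromy theorem}

We now extend the base as in Proposition \ref{charzero} and shrink it. Thus $S$ is a smooth connected affine $\Qb$-variety, and $\sC$ carries a filtered horizontal connection $V$ with nilpotent residues and $\Gr\,V\cong\sE$. Spreading out a point of $C-D$, we also assume that $\sU\to S$ has a section $\tau$. Each $V_s$ has irreducible monodromy, because a sub local system would give a Higgs subsheaf of $\sE_s$ of degree zero. This monodromy need not be $\rho_s$, so a further argument is needed.

Let $B$ be a smooth affine complex curve mapping to $S_\CC$. The pullback of $V$ to the surface $\sC_B$ is integrable by \eqref{hor}. Let $\W$ be its local system on $\sU_B$. After replacing $B$ by a finite cover, $\sC_B$ has a smooth projective model $X\to\overline B$ whose fibers are reduced with simple normal crossings, and in which $\sD$ extends to disjoint sections. Since $\pi_1(B)$ is free, we may twist $\W$ by a rank one local system from $B$ so that $\tau^*\det\W$ is trivial.

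\begin{lemma}\label{qu}
The local system $\W$ is quasi-unipotent at infinity.
\end{lemma}

\begin{proof}
It is unipotent around $\sD$. Let $\Delta_i$ be the components of a fiber over $\overline B-B$. A nearby fiber $\sU_b$ is a union of subsurfaces $\Sigma_i$, one for each $\Delta_i$, glued along vanishing cycles. The monodromy $T_i$ around $\Delta_i$ is an automorphism of $\W|_{\Sigma_i}$. At a node of $\Delta_i\cap\Delta_j$, the operators $T_i$ and $T_j$ commute, and the monodromy around the corresponding hole of $\Sigma_i$ is $T_jT_i^{-1}$.

Let $\phi:\CC^*\to\mathbb R$ be any homomorphism of abstract groups. Let $\phi(T_i)$ act as $\phi(\lambda)$ on the generalized $\lambda$-eigenspace of $T_i$. Let $a$ be the largest eigenvalue of all the $\phi(T_i)$, and $\W_i=\ker(\phi(T_i)-a)\subset\W|_{\Sigma_i}$. The determinants of the monodromies of $\W_i$ around the holes and punctures of $\Sigma_i$ have product $1$. Applying $\phi$, we get
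\[
\sum_{\text{nodes of }\Delta_i}\tr\big(\phi(T_j)-a\mid\W_i\big)=0.
\]
No eigenvalue in this sum is positive, so all vanish. Thus $\W_i\subset\W_j$ along each vanishing cycle, and equality follows by symmetry. The $\W_i$ therefore glue to a nonzero sub local system of $\W|_{\sU_b}$, which must be the whole. As $\phi$ was arbitrary, any two eigenvalues of the $T_i$ differ by a root of unity. Finally, $\det T_i=1$ for the component met by the closure of $\tau$. So all the eigenvalues are roots of unity.
\end{proof}

We use the following case of T.~Mochizuki's theorem \cite[Theorem 1.4]{MoT}. On a smooth projective variety with a simple normal crossing divisor, a slope polystable logarithmic Higgs bundle with vanishing rational Chern classes has a tame pluriharmonic metric adapted to the trivial parabolic structure. The associated flat connection is unique.

\begin{proposition}\label{curve}
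There is a local system on $\sU_B$ whose restriction to $\sU_b$ is $\rho_b$ for every $b\in B$.
\end{proposition}

\begin{proof}
Let $V'$ be the regular singular algebraic connection of $\W$, extended over $\sD$ with nilpotent residues. On each fiber of $\sC_B$ it is isomorphic to $V$, uniquely up to a scalar. These isomorphisms form an algebraic line bundle on $B$. So as a relative connection $V'$ is the tensor product of $V$ with a line bundle from $B$, and it inherits a filtration. By the second part of the proof of Lemma \ref{trans}, the filtration is transverse in all directions.

The monodromy group of $\W$ is defined over a finitely generated ring. By Lemma \ref{qu}, the eigenvalues of the local monodromies lie in a finite group of roots of unity. Reduction modulo a maximal ideal of large residue characteristic thus gives a finite \'etale Galois cover of $\sU_B$, with group $G$, on which all local monodromies are unipotent. Choose a smooth $G$-equivariant projective compactification $X'\to\overline B$ of this cover, with simple normal crossing boundary, which over $B$ is the normalization of $\sC_B$. After equivariant blow-ups over $\overline B-B$, the filtration extends to subbundles of Deligne's canonical extension. Let $H$ be the graded logarithmic Higgs bundle. Since the residues are nilpotent, its rational Chern classes vanish \cite[Appendix B]{EV}.

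Let $\Lambda$ be a $G$-invariant ample class on $X'$, and $\Gamma$ the class of a fiber over $\overline B$. A $G$-invariant saturated Higgs subsheaf $H'\subset H$ of intermediate rank restricts on a general fiber to the pullback of a Higgs subbundle of $\sE_b$. So $c_1(H')\cdot\Gamma\leq-1$. The numbers $c_1(H')\cdot\Lambda$ are bounded above. Hence, for large $m$, every such $H'$ has negative degree for the polarization $\Lambda+m\Gamma$. The maximal destabilizing subsheaf and the saturated socle are $G$-invariant, so $H$ is polystable.

Mochizuki's theorem gives a pluriharmonic metric on $H$. Its flat connection is $G$-equivariant by uniqueness, and descends to $\sU_B$. Over each $b\in B$ the metric restricts to an adapted harmonic metric on the pullback of $\sE_b$. So the monodromy on $\sU_b$ is $\rho_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Paths lift along finite maps of curves. Proposition \ref{curve} therefore shows that, for every curve $B\to S_\CC$, transport along a path in $B$ from $b$ to $b'$ carries $\rho_b$ to $\rho_{b'}$. There is a curve $B$ for which $\pi_1(B)\to\pi_1(S(\CC))$ is surjective, and any two points of $S(\CC)$ lie on an irreducible curve. Hence transport along any path from $s$ to $s'$ carries $\rho_s$ to $\rho_{s'}$.

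For a parabolic Higgs bundle, apply this to a spreading-out of the cover in Lemma \ref{cover}. The cover induces a surjection on the fundamental groups of the fibers, so the same conclusion holds for the original bundle. On the cover, \eqref{cartier} shows that the determinant line bundle is periodic. It is torsion by \cite[Proposition 2.5]{KS2}, so $\det\rho$ has finite order.

The section $\tau$ gives $\pi_1(\sU(\CC))=\pi_1(C-D)\rtimes\pi_1(S(\CC))$. The class of $\rho$ is fixed by $\pi_1(S(\CC))$. By Schur's lemma, the conjugating matrices define a homomorphism $\pi_1(S(\CC))\to\mathrm{PGL}_r(\CC)$. The obstruction to lifting it to $\mathrm{SL}_r(\CC)$ lies in $H^2(S(\CC),\mu_r)=H^2_{\text{\'et}}(S,\mu_r)$, and vanishes after a dominant \'etale base change over $\Qb$. A lifting, together with $\rho$, defines $\V$.
\end{proof}

\section{Motivicity and finiteness in rank two}

\subsection{Motivicity}
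We use two facts about a smooth connected quasi-projective complex variety. First, a Zariski dense representation of its fundamental group in $\mathrm{SL}_2(\CC)$ either projectively factors through a morphism to a hyperbolic orbicurve, or is a direct summand of the first cohomology of an abelian scheme. This is the theorem of Corlette-Simpson \cite[Theorem 2]{CS}, completed by Loray-Pereira-Touzet \cite[Theorem A]{LPT}. Second, the variety has only finitely many surjective morphisms to hyperbolic orbicurves, up to isomorphism \cite[\S2]{CS}. In particular, if the variety is defined over $\Qb$, then so are these morphisms.

\begin{theorem}\label{ranktwo}
Let $(E,\theta)$ be a stable periodic parabolic Higgs bundle of rank two which is not motivic, and let $S$ and $\V$ be as in Theorem \ref{iso}. After shrinking $S$, there are a hyperbolic pair $(Y,\Sigma)$ over $\Qb$ and a morphism $\psi:\sC\to Y$, nonconstant on fibers, with the following properties.
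\begin{enumerate}
\item The projectivization of $\V$ is generically the pullback of a projective local system on $Y-\Sigma$.
\item No $\sE_s$ with $s\in S(\CC)$ is motivic.
\item One has $3g(Y)-3+|\Sigma|>0$, and the cokernel of the Kodaira-Spencer map $T_{s_0}S\to H^1(C,T_C(-D))$ has at least this dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\rho$ is irreducible, its projective image is finite, dihedral or Zariski dense. In the first case $\rho$ is finite, as its determinant has finite order. In the second, pass to the cover of Lemma \ref{cover}. The local monodromies are then unipotent and semisimple, hence trivial. Thus $\theta=0$, and on an \'etale double cover $E$ splits as $M_1\oplus M_2$ with $\deg M_j=0$. All Frobenius pullbacks of the reductions of $E$ are semistable. By Lemma \ref{terms} and uniqueness of the filtrations, they are the terms of the periodic flow. Hence $M_j^{\otimes p^{2f}}\cong M_j$ at every point of positive characteristic of a spreading-out. By \cite[Proposition 2.5]{KS2}, the $M_j$ are torsion, and $\rho$ is again finite. Finite representations are of geometric origin, so the projective image must be Zariski dense.

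By Kummer theory, $\det\V$ has a square root over a dense open subset $\sU^\circ\subset\sU$ defined over $\Qb$. Twisting by its inverse, which has finite order, we obtain a Zariski dense $\mathrm{SL}_2$-local system on $\sU^\circ$. The fiber $\sU^\circ_{s_0}$ is nonempty and $\rho$ is not of geometric origin. So this local system projectively factors through a surjection onto a hyperbolic orbicurve, defined over $\Qb$. Let $Y$ be the smooth compactification of the coarse space. Let $\Sigma\subset Y$ be the set of points at which the projective local monodromy is nontrivial. The pair $(Y,\Sigma)$ is hyperbolic by Zariski density. The rational map $\psi:\sC\dashrightarrow Y$ is defined in codimension one, so it is a morphism after shrinking $S$. It is nonconstant on fibers, since $\rho$ is irreducible. This proves (i).

Lift the projective local system to an $\mathrm{SL}_2$-local system $\W$ on an affine open subset of $Y$. On a dense open subset of $\sC_s$ we have $\rho_s\cong\psi_s^*\W\otimes\chi_s$, where $\chi_s^2=\det\rho_s$ has finite order. Moreover, $\W$ is generically a summand of $\psi_{s*}\psi_s^*\W$. So $\rho_s$ is of geometric origin if and only if $\W$ is. This proves (ii).

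The local monodromies of $\W$ are quasi-unipotent, because those of $\rho$ are and $\psi_{s_0}$ is surjective. If $(Y,\Sigma)$ were a line with three points, we could take $\W$ on $Y-\Sigma$. It would be a Gauss hypergeometric system with rational parameters, which is of geometric origin \cite[Theorem 8.4.1]{Ka}. Therefore $3g(Y)-3+|\Sigma|>0$. This number is the dimension of $H^0(Y,\Omega_Y^{\otimes2}(\Sigma))$.

Let $q$ belong to this space. Since $s_0$ is generic, near a point of $C$ above $\Sigma$ the map $\psi$ has the form $w^e$, where $w$ is a holomorphic function on $\sC$ restricting to a coordinate on $C$. The symmetric tensor $\psi^*q$ is a holomorphic multiple of $w^{e-2}dw^2$. If $e=1$, then $\V$ has nontrivial monodromy around $w=0$, so this divisor lies in $\sD$. It follows that $\psi^*q|_C$ belongs to $H^0(C,\Omega_C^{\otimes2}(D))$, and that the contraction of $\psi^*q$ with any vector field tangent to $\sD$ is holomorphic.

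Let $\xi^{(1)},\xi^{(2)}$ be local lifts, tangent to $\sD$, of $\xi\in T_{s_0}S$. The Serre pairing of $\psi^*q|_C$ with the Kodaira-Spencer class of $\xi$ is represented by
\[
\psi^*q(\xi^{(1)},\cdot)|_C-\psi^*q(\xi^{(2)},\cdot)|_C,
\]
which is a coboundary in $\Omega^1_C$. So the injective map $q\mapsto\psi^*q|_C$ lands in the annihilator of the image of the Kodaira-Spencer map. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)} and \textup{(iii)}]
Suppose that $(E,\theta)$ is not motivic. If $(C,D)$ is generic, then $S\to\mathcal M_{g,n}$ is dominant, so the Kodaira-Spencer map at $s_0$ is surjective. This contradicts Theorem \ref{ranktwo} (iii).

For arbitrary $(C,D)$, take $s\in S(\Qb)$. It extends to a map from an open subset of the spectrum of a ring of integers to the base of the original spreading-out, landing where the flow is periodic. Every $W_2$-point of the former gives one of the latter. So $\sE_s$ is a stable periodic Higgs bundle defined over $\Qb$. By Theorem \ref{ranktwo} (ii), it is a counterexample to Conjecture \ref{PHC} over $\Qb$.
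\end{proof}

\subsection{Periodic points over $\Pl$ removing four points}
The problem of classifying and counting periodic points in a moduli space of parabolic Higgs bundles was raised in \cite[\S7]{LSW}. For equal weights with half-integral sum, infinitely many were found there. When $\lambda$ is transcendental, this behavior is exceptional.

\begin{corollary}
Let $D=0+1+\lambda+\infty$ with $\lambda$ transcendental, and fix rational weights $0\leq\alpha_x\leq\alpha'_x<1$ for $x\in D$. A stable graded parabolic Higgs bundle of rank two over $(\Pl,D)$ with these weights is periodic if and only if it is motivic. There are only finitely many such periodic bundles, unless one of the following holds:
\begin{enumerate}
\item $\alpha'_x=\alpha_x$ for all $x$, and $\sum_x\alpha_x\in\frac12+\Z$;
\item $\alpha'_x-\alpha_x=\frac12$ for all $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement combines Theorem \ref{main} (i) with the periodicity of motivic bundles. After a twist by a character depending only on the weights, the monodromies are $\mathrm{SL}_2$-representations with fixed boundary traces $a,b,c,d$. Distinct Higgs bundles give distinct points of the corresponding affine cubic surface. By Theorem \ref{iso}, periodic ones give points with finite orbit under the mapping class group. The classification of Lisovyy-Tykhyy \cite[Theorem 1]{LT} contains only finitely many finite orbits on each such surface, except on the Cayley cubic, which is the case
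\[
ab+cd=ac+bd=ad+bc=0,\qquad a^2+b^2+c^2+d^2+abcd=0.
\]
These equations force either $a,b,c,d\in\{\pm2\}$ with $abcd=-16$, or $a=b=c=d=0$. In terms of the weights, these are (i) and (ii).
\end{proof}

\end{document}
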